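\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\Fin}{\mathcal{F}in}
\newcommand{\hU}{\widehat U}
\newcommand{\hA}{\widehat A}
\newcommand{\hN}{\widehat N}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Irr}{Irr}
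\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Inj}{E}

\begin{document}

\title[Sharp Annihilation and Separation Theorems]{Sharp Annihilation and Separation Theorems for basic classical Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the annihilator of a Verma module over a basic classical Lie superalgebra is generated by its intersection with the ghost centre if and only if the highest weight is typical. We also prove that over the typical central characters the enveloping algebra is free over its centre, with an ad-stable harmonic space, and that it is flat at no atypical character. This settles, in a stronger form, a conjecture of Gorelik on superalgebras of type II.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
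The enveloping algebra of a complex semisimple Lie algebra is, by a theorem of Kostant \cite{Ko}, the tensor product of its centre and an ad-stable ``harmonic'' subspace. Duflo showed that the annihilator of a Verma module $M$ is centrally generated \cite[8.4.3]{Di}. Joseph showed that the enveloping algebra maps onto the algebra $F(M,M)$ of ad-finite endomorphisms of $M$ \cite[6.4]{J}. We determine exactly how far these three theorems extend to the Lie superalgebras
\[
\mathfrak{gl}(m|n),\quad \mathfrak{sl}(m|n)\ (m\ne n),\quad \osp(m|2n),\quad D(2,1;a),\quad F(4),\quad G(3).
\]
We leave aside $\mathfrak{sl}(n|n)$ and $\mathfrak{psl}(n|n)$. They are of type I, and annihilation and separation theorems for them are in \cite{G1}.

Let $\fg=\fg_0\oplus\fg_1$ be in the above list, with $\fg_1\neq0$. Denote by $U$ its enveloping algebra, by $Z$ the centre and by $\cA$ the anticentre of $U$. The algebra $Z+\cA$ is the \emph{ghost centre} of \cite{G3}. A weight $\lambda$ is \emph{typical} if $(\lambda+\rho,\beta)\neq0$ for all isotropic roots $\beta$, and \emph{strongly typical} if this holds for all odd roots. The two notions differ for $\osp(2m+1|2n)$ and $G(3)$. There are elements $Q\in Z$ and $T\in\cA$ which annihilate precisely the Verma modules that are not typical, respectively not strongly typical.

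Gorelik \cite{G1} extended the theorems of Duflo and Joseph to strongly typical weights. In type I she also proved that no other Verma module has a centrally generated annihilator. For $\osp(1|2n)$, where every weight is typical, Gorelik and Lanzmann proved the same converse \cite{GL1} and showed that all Verma annihilators are generated by ghost central elements \cite{GL2}. We know of no earlier description of the annihilator of a typical, not strongly typical, Verma module over $\osp(2m+1|2n)$, $m\ge1$, or $G(3)$. Our first result is the following.

\begin{thm}\label{A}
Let $M$ be a Verma module of highest weight $\lambda$, for an arbitrary Borel subalgebra, and let $\chi=\Ann_Z M$.
\begin{enumerate}
\item[(i)] The ideal $\Ann M$ is generated by its intersection with $Z+\cA$ iff $\lambda$ is typical. If $\lambda$ is typical but not strongly typical, then
\[\Ann M=U\chi+UT.\]
\item[(ii)] The ideal $\Ann M$ is centrally generated iff $\lambda$ is strongly typical.
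\item[(iii)] Let $\overline U$ be the image of $U$ in $F(M,M)$ and let $\sigma$ be the parity operator of $M$. Then $F(M,M)=\overline U+\overline U\sigma$ iff $\lambda$ is typical, and $F(M,M)=\overline U$ iff $\lambda$ is strongly typical.
\end{enumerate}
\end{thm}

In the new case we also find the structure of $\overline U$ as an $\ad\fg$-module. For atypical $\lambda$ our statements are negative: we do not give generators of $\Ann M$.

\subsubsection{}
We adjoin $\sigma$ to $U$, so that the ghost centre becomes central, and invert $Q$. The resulting algebra is projective over the localized ghost centre. The reason is that its isotypic components are free over the centre of $U(\fg_0)$, and depth does not change under finite maps. Once this is known, the Parthasarathy--Ranga Rao--Varadarajan (PRV) method of \cite{JL,GL1,G1} shows that the theorem can fail for simple Verma modules only along a divisor. Gorelik's theorem, which we use as an input, leaves only the hyperplanes $(\lambda+\rho,\delta)=0$ with $\delta$ odd and non-isotropic. At a very general point of such a hyperplane we adapt her method of mates \cite[Section 8]{G1}. The idea of restricting a mate to the even part of a module appears, for $\osp(1|2n)$, in \cite[Section 4]{G2}.

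\subsection{}
Musson \cite{M1} proved Kostant's theorem for $\osp(1|2n)$. In type I, Gorelik \cite{G1} found an $\ad\fg$-stable $H\subset U$ with $H\otimes Z[T^{-2}]\cong U[T^{-2}]$. In type II she obtained this only after inverting a further set of central elements, and conjectured that inverting $T^2$ suffices \cite[1.2]{G1}. We prove more: it suffices to invert $Q$, and this is optimal.

\begin{thm}\label{B}
\leavevmode
\begin{enumerate}
\item[(i)] There is an $\ad\fg$-submodule $H$ of $U$ such that multiplication gives a bijection
\[H\otimes Z[Q^{-1}]\longrightarrow U[Q^{-1}].\]
One has $H\cong\bigoplus_V \Inj(V)^{\oplus\dim V|_0}$, where $V$ runs over the simple finite dimensional modules, $V|_0$ is the zero weight space and $\Inj(V)$ is the injective envelope.
\item[(ii)] For $0\neq z\in Z$, the module $U[z^{-1}]$ is flat over $Z[z^{-1}]$ iff $z$ annihilates all atypical Verma modules. In that case $H\otimes Z[z^{-1}]\cong U[z^{-1}]$. In particular this holds for $z=T^2$.
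\end{enumerate}
\end{thm}

The difficulty in (i) is to pass from projective modules over $Z[Q^{-1}]$ to free ones. For the twisted adjoint action we deform these modules to Kostant's modules of covariants for $\fg_0$, and apply Lindel's theorem \cite{Li}. We return to the ordinary adjoint action by Quillen's theorem on monic polynomials \cite{Q}.

In \cite[1.2]{G1} it is suggested that PRV determinants should have only Shapovalov factors and factors attached to odd roots. We confirm this for $H$, and compute the exponents of all non-isotropic factors. For $\osp(1|2n)$ the factorization is due to Gorelik and Lanzmann \cite{GL1}.

\subsection{Content of the paper}
Section \ref{prel} fixes notation and states the results we quote. Section \ref{proj} proves projectivity over the ghost centre. Sections \ref{ann} and \ref{sep} prove the positive parts of Theorems \ref{A} and \ref{B}, and Section \ref{atyp} proves the converses for atypical weights. Section \ref{prv} computes the PRV determinants. The commutative algebra is collected in Appendix \ref{app}.

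\section{Preliminaries}\label{prel}

\subsection{Conventions}
The ground field is $\C$, and $\fg$-modules are $\Z_2$-graded. A property holds at a \emph{very general} point of a variety if it holds outside a countable union of proper closed subsets. We write $N|_\mu$ for a weight space.

Fix a triangular decomposition $\fg=\fn^-\oplus\fh\oplus\fn^+$ and set $d=\dim\fh$. We use the standard notation $\Delta$, $\Delta_0^+$, $\Delta_1^+$, $W$, $\rho=\rho_0-\rho_1$ and $w.\lambda=w(\lambda+\rho)-\rho$. Parity of roots extends to a homomorphism $\Z\Delta\to\Z_2$.

Let $D^+\subset\Delta_1^+$ be the set of non-isotropic roots. It is non-empty only for $\osp(2m+1|2n)$ and $G(3)$, and its elements are $W$-conjugate. The roots proportional to $\delta\in D^+$ are $\pm\delta$ and $\pm2\delta$. Those proportional to an isotropic root $\beta$ are $\pm\beta$. Define $\ell_\alpha\in S(\fh)$ by $\ell_\alpha(\lambda)=(\lambda+\rho,\alpha)$, and set
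\[
\tau=\prod_{\beta\in\Delta_1^+\setminus D^+}\ell_\beta,\qquad
t=\prod_{\beta\in\Delta_1^+}\ell_\beta,\qquad
p=(t/\tau)^2 .
\]

\subsection{Verma modules}\label{verma}
Let $M(\lambda)$ be the Verma module with even highest weight vector $v_\lambda$. Its parity shift is also called a Verma module. Let $M_0(\lambda)$ be the Verma module over $\fg_0$. For $\gamma\subseteq\Delta_1^+$ let $|\gamma|$ be the sum of the elements of $\gamma$. As a $\fg_0$-module, $M(\lambda)$ has a filtration with factors $M_0(\lambda-|\gamma|)$, one for each $\gamma$, and this factor has the parity of $|\gamma|$.

Let $\Sigma$ be the set of pairs $(\alpha,k)$, where $\alpha$ is a non-isotropic positive root with $\alpha/2\notin\Delta$, and $k$ is a positive integer which is odd if $\alpha$ is odd. Set $\ell_{\alpha,k}=\ell_\alpha-k(\alpha,\alpha)/2$. By Kac's determinant formula, $M(\lambda)$ is simple iff $\lambda$ is typical and no $\ell_{\alpha,k}$ vanishes at $\lambda$. For typical $\lambda$ the Jantzen filtration of $M=M(\lambda)$ satisfies
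\begin{equation}\label{jan}
\sum_{i>0}\ch M^i=\sum_{(\alpha,k)\in\Sigma,\ \ell_{\alpha,k}(\lambda)=0}\ch M(\lambda-k\alpha),
\end{equation}
and in each term $\lambda-k\alpha=s_\alpha.\lambda$. See \cite[Chapter 10]{M2}.

The annihilators of the $M(\lambda)$, for $\lambda$ in a Zariski dense set, have zero intersection \cite{LM}. In particular $U$ is torsion-free over $Z$.

\subsection{Centre and anticentre}\label{centre}
Let $\cP:U\to S(\fh)$ be the Harish-Chandra projection. We use the following facts; see \cite{S,G4} and \cite[Chapter 13]{M2}. The map $\cP$ identifies $Z$ with the algebra of those $f\in S(\fh)^{W.}$ for which
\[
f(\lambda+c\beta)=f(\lambda)\quad\text{whenever $\beta$ is an isotropic root, $\ell_\beta(\lambda)=0$, $c\in\C$}.
\]
The order of $z\in Z$ in the canonical filtration equals $\deg\cP(z)$, and the symbol of $z$ restricts on $\fh$ to the leading term of $\cP(z)$. One has $\tau S(\fh)^{W.}\subset Z$. Let $Q\in Z$ correspond to $\tau$. Then
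\[A:=Z[Q^{-1}]=S(\fh)^{W.}[\tau^{-1}].\]
Set $\chi_\lambda=\Ann_ZM(\lambda)$. The maximal ideals of $A$ are generated by the $\chi_\lambda$ with $\lambda$ typical.

The anticentre $\cA$ consists of the even elements of $U$ which commute with $\fg_0$ and anticommute with $\fg_1$. By \cite{G3}, $\cP$ maps $\cA$ bijectively onto $tS(\fh)^{W.}$. Let $T\in\cA$ correspond to $t$. Up to sign, $Q$ and $T$ do not depend on the triangular decomposition.

\subsection{The parity operator}\label{hat}
Let $\hU=U\oplus U\sigma$, where $\sigma$ is even, $\sigma^2=1$, and $\sigma$ commutes with $\fg_0$ and anticommutes with $\fg_1$. The $\hU$-modules are the graded $\fg$-modules. The element $T\sigma$ is central in $\hU$ and acts on $M(\lambda)$ by $t(\lambda)$. Set
\[
y=Q^{-1}T\sigma,\qquad \hA=A\oplus Ay\cong A[y]/(y^2-p).
\]
This is a central subalgebra of $\hU[Q^{-1}]$. It is a regular ring, and all its maximal ideals have height $d$ (Lemma \ref{ringA}). Extending $\cP$ by $\cP(u\sigma)=\cP(u)$ gives a homomorphism $\hA\to S(\fh)[\tau^{-1}]$.

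A typical Verma module $M$ of highest weight $\lambda$ is annihilated by a maximal ideal $\fm$ of $\hA$. Every maximal ideal arises in this way, for a suitable parity of $M$. Set $\hU_M=\hU[Q^{-1}]/\fm\hU[Q^{-1}]$. If $t(\lambda)\ne0$, then $\sigma$ is a scalar multiple of $T$ modulo $\fm$. If $t(\lambda)=0$, then $\fm$ is generated by $\chi_\lambda$ and $T\sigma$. Hence
\begin{equation}\label{fibre}
\hU_M=\begin{cases}U/U\chi_\lambda,& t(\lambda)\ne0,\\
U'\oplus U'\sigma\ \text{ with }\ U'=U/(U\chi_\lambda+UT),& t(\lambda)=0.\end{cases}
\end{equation}
Shifting the parity of $M$ amounts to the automorphism $\sigma\mapsto-\sigma$. So in proofs we may take $M=M(\lambda)$.

\subsection{The category $\Fin$}\label{fin}
Let $\Fin$ be the category of locally finite $\fh$-diagonalizable $\fg$-modules with weights in $\Z\Delta$, graded by the parity of weights. Let $\Irr$ be the set of its simple objects up to isomorphism. Each $V\in\Irr$ has a finite dimensional injective envelope $\Inj(V)$, direct sums of injectives are injective, and non-zero objects have non-zero socle \cite[Section 3]{G1}.

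The letter $E$ always denotes a finite dimensional $\fh$-diagonalizable $\fg_0$-module with weights in $\Z\Delta$. The module $\Ind E=U\otimes_{U(\fg_0)}E$ is projective in $\Fin$ and isomorphic to $\Coind E$ \cite{BF}.

We let $\fg$ act on $\hU$ and on $\Hom_\C(N,N')$ by the adjoint action, and we write $F(N,N')$ for the locally finite part of the latter. It coincides with the locally $\fg_0$-finite part. For finite dimensional $V\in\Fin$ set
\[
N_V=\Hom_\fg(V,U[Q^{-1}]),\qquad N'_V=\Hom_\fg(V,U[Q^{-1}]\sigma),\qquad \hN_V=N_V\oplus N'_V .
\]
The first two are $A$-modules and $\hN_V$ is an $\hA$-module. For $\theta\in\hN_V$ let $\Psi(\theta)$ be the restriction of $\cP\circ\theta$ to $V|_0$. This defines an $\hA$-linear map
\[\Psi:\hN_V\longrightarrow S(\fh)[\tau^{-1}]\otimes (V|_0)^*.\]

\begin{lem}\label{expect}
Let $V\in\Fin$ be finite dimensional. Let $M$, $M'$ be compatibly graded Verma modules of highest weights $\lambda$, $\mu$, with $\mu-\lambda\in\Z\Delta$ and $M'$ simple. Taking the coefficient of $v_\mu$ in $\theta(v)v_\lambda$ gives a bijection
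\[\Hom_\fg(V,F(M,M'))\longrightarrow (V|_{\mu-\lambda})^*.\]
The same holds for $\fg_0$ in place of $\fg$.
\end{lem}
\begin{proof}
The left side is $\Hom_\fg(V\otimes M,M')$. Since $M'$ is simple, it is isomorphic to its contragredient dual. So this space is dual to the $\mu$-weight space of the $\fn^-$-coinvariants of $V\otimes M$. Finally, $V\otimes M$ is freely generated over $U(\fn^-)$ by $V\otimes v_\lambda$.
\end{proof}

In particular, if $M=M(\lambda)$ is simple, then $\Psi(\theta)(\lambda)=0$ iff $\theta(V)M=0$. By \ref{verma}, $\Psi$ is injective on $N_V$ and on $N_V'$. As $S(\fh)[\tau^{-1}]$ is finite over the Noetherian ring $A$, \emph{the $A$-module $\hN_V$ is finitely generated.}

\subsection{Strongly typical weights}
The following is the main result of \cite{G1}; see 9.4 and 9.5 there.

\begin{thm}[Gorelik]\label{G}
If $M=M(\lambda)$ is strongly typical, then the natural map $U/U\chi_\lambda\to F(M,M)$ is bijective.
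\end{thm}

\section{Projectivity over the ghost centre}\label{proj}

In this section we show that $\hU[Q^{-1}]$ is a projective $\hA$-module.

\subsection{}
Since $\hU$ is a semisimple $\ad\fg_0$-module and $\Hom_{\fg_0}(E,-)=\Hom_\fg(\Ind E,-)$, it suffices to treat induced modules.

\begin{prop}\label{projind}
For $V=\Ind E$, the $\hA$-module $\hN_V$ is projective of rank $\dim V|_0$. Its fibre at the maximal ideal of a typical Verma module $M$ is $\Hom_\fg(V,\hU_M)$.
\end{prop}
\begin{proof}
Let $Z_0$ be the centre of $U(\fg_0)$, a polynomial algebra in $d$ variables. Let it act on $X=\Hom_{\fg_0}(E,\hU)$ by right multiplication. By the PBW theorem and Kostant's theorem,
\[U\cong\Lambda\fg_1\otimes H_0\otimes Z_0\]
as an $\ad\fg_0$-module and a right $Z_0$-module, where $H_0$ has finite multiplicities. So $X$ is free of finite rank over $Z_0$.

The central subalgebra $Z\oplus ZT\sigma$ of $\hU$ acts on $X$ and commutes with $Z_0$. The localization $X[Q^{-1}]=\hN_V$ is finitely generated over $\hA$ by \ref{fin}. Lemma \ref{depth} shows that it is projective.

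The description of the fibres follows from the projectivity of $V$. Each connected component of $\operatorname{Spec}\hA$ contains the maximal ideal of a simple strongly typical Verma module. There the fibre has dimension $\dim V|_0$, by \eqref{fibre}, Theorem \ref{G} and Lemma \ref{expect}.
\end{proof}

\begin{cor}\label{Tnot}
If $\lambda$ is typical, then $T\notin U\chi_\lambda$.
\end{cor}
\begin{proof}
The $\hA$-algebra $\hU[Q^{-1}]$ is projective and all its fibres are non-zero, so it is faithfully flat. Hence $\hU[Q^{-1}]\chi_\lambda\cap\hA=\hA\chi_\lambda$. This ideal does not contain $y$, because $1,y$ is an $A$-basis of $\hA$.
\end{proof}

\section{Annihilation Theorem}\label{ann}

In this section we prove that $\hU_M\to F(M,M)$ is bijective for every typical Verma module $M$.

\subsection{Reduction to simple modules}
The argument follows \cite{J} and \cite[9.2]{G1}.

\begin{lem}\label{socle}
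A typical Verma module $M$ contains a simple Verma submodule $M'$. Every element of $F(M,M)$ preserves $M'$, and the restriction $F(M,M)\to F(M',M')$ is injective.
\end{lem}
\begin{proof}
If $M=M(\lambda)$ is not simple, then by \eqref{jan} all composition factors of some $M(s_\alpha.\lambda)$, with $s_\alpha.\lambda<\lambda$, occur in $M$. By induction on the finite orbit $W.\lambda$, some composition factor $M'$ of $M$ is a Verma module.

All Verma modules are free of the same finite rank over the Ore domain $U(\fn_0^-)$. So the other composition factors are torsion modules. Since $M$ is torsion-free, $M'$ is a submodule of $M$, and $M/M'$ is torsion. The tensor product of $M/M'$ with a finite dimensional module $V$ is again torsion. Therefore
\[\Hom_\fg(M',V^*\otimes M/M')=0=\Hom_\fg(V\otimes M/M',M).\]
Thus $F(M',M/M')=0=F(M/M',M)$, which gives the last two assertions.
\end{proof}

\subsection{The hyperplanes $\ell_\delta=0$}
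Fix $\delta\in D^+$.

\begin{lem}\label{divisor}
For a very general $\lambda$ with $\ell_\delta(\lambda)=0$, the module $M=M(\lambda)$ is simple and $\hU\to F(M,M)$ is surjective.
\end{lem}
\begin{proof}
Simplicity follows from \ref{verma}. Let $B$ be the image of $\hU$ in $F:=F(M,M)$, and let $s=s_\delta$.

\emph{Step 1: the $\fg_0$-central characters of $M$.} The weight $\rho_1-s\rho_1$ is the sum of those $\beta\in\Delta_1^+$ for which $s\beta<0$. The involution $\beta\mapsto-s\beta$ of this set has the single fixed point $\delta$. Hence $\rho_1-s\rho_1$ is an odd element of $\Z\Delta$. In particular $\langle\rho_1,(2\delta)^\vee\rangle\notin\Z$, where $\langle\mu,\alpha^\vee\rangle=2(\mu,\alpha)/(\alpha,\alpha)$. It follows that
\begin{equation}\label{nonint}
\langle\lambda+\rho_0-|\gamma|,\alpha^\vee\rangle\notin\Z\qquad(\alpha\in\Delta_0^+,\ \gamma\subseteq\Delta_1^+).
\end{equation}
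Indeed, for $\alpha=2\delta$ use $\ell_\delta(\lambda)=0$. For other $\alpha$ use that $\lambda$ is very general.

Suppose that $w(\lambda+\rho_0)=\lambda+\rho_0-|\gamma|$ with $w\in W$. Then
\[(1-w)(\lambda+\rho)=|\gamma|-\rho_1+w\rho_1 .\]
The right side takes finitely many values, and $\lambda+\rho$ is very general in $\delta^\perp$. So $w$ fixes $\delta^\perp$ pointwise. Thus $w\in\{1,s\}$ and $|\gamma|=\rho_1-w\rho_1$. Hence $\gamma$ is empty or $|\gamma|$ is odd.

So the central character of $M_0(\lambda)$ occurs exactly once in the filtration of the even part of $M$. The algebra $Z_0$ acts on $M$ through a finite dimensional quotient. Hence the image of $Z_0[\sigma]$ contains an idempotent $e$, commuting with $\fg_0$, such that $eM\cong M_0(\lambda)$. By \cite[6.4]{J}, $U(\fg_0)$ maps onto $F(eM,eM)=eFe$. Therefore $eFe\subset B$.

\emph{Step 2: $BeB=B$.} Let $B_0\subset B$ be the image of $U(\fg_0)$, and let $\psi_i\subset Z_0$ be the central characters of the modules $M_0(\lambda-|\gamma|)$. A product of the $\psi_i$ vanishes in $B_0$, and $B$ is a finite $B_0$-module. So $\GK B=\GK B_0\le\#\Delta_0$.

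The ring $B$ is Noetherian and primitive. Hence its non-zero ideal $BeB$ contains a regular element, and $\GK(B/BeB)<\#\Delta_0$ by \cite[3.15]{KL}.

Suppose that $B/BeB\ne0$. Then the image of $B_0$ in it has a simple quotient ring, which is a quotient of some $U(\fg_0)/U(\fg_0)\psi_i$. By \eqref{nonint}, all Verma modules with central character $\psi_i$ are simple. By Duflo's theorems, every primitive ideal is the annihilator of a simple highest weight module, and Verma annihilators are centrally generated. So $U(\fg_0)/U(\fg_0)\psi_i$ is a simple ring. Its Gelfand--Kirillov dimension is $\#\Delta_0$, a contradiction.

Combining the two steps gives $F=(BeB)F(BeB)\subset B(eFe)B\subset B$.
\end{proof}

\subsection{Typical weights}

\begin{thm}\label{main}
For every typical Verma module $M$ the natural map $\hU_M\to F(M,M)$ is bijective.
\end{thm}
\begin{proof}
Let $M'\subset M$ be as in Lemma \ref{socle}. Then $\hU_M=\hU_{M'}$, and the map for $M'$ is the composite
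\[\hU_M\to F(M,M)\hookrightarrow F(M',M').\]
So we may assume that $M$ is simple. Both sides are semisimple over $\fg_0$, so it suffices to prove bijectivity after applying $\Hom_\fg(V,-)$ with $V=\Ind E$.

Set $R=S(\fh)[\tau^{-1}]$. By Proposition \ref{projind}, $\Psi$ induces a map
\[\Psi_R:R\otimes_{\hA}\hN_V\longrightarrow R\otimes(V|_0)^*\]
between projective $R$-modules of equal rank. Let $Y$ be the set of typical $\lambda$ at which the fibre $\Psi_R(\lambda)$ is not bijective. Locally $Y$ is the zero set of a determinant, so its components have codimension at most one.

If $M=M(\lambda)$ is simple, Lemma \ref{expect} identifies $\Psi_R(\lambda)$ with
\[\Hom_\fg(V,\hU_M)\longrightarrow\Hom_\fg(V,F(M,M)).\]
By Theorem \ref{G}, $Y$ therefore lies in the union of the hyperplanes $\ell_{\alpha,k}=0$ and $\ell_\delta=0$, where $(\alpha,k)\in\Sigma$ and $\delta\in D^+$. These are countably many, so each component of $Y$ is the typical part of one of them.

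At a very general point of $\ell_\delta=0$, the map $\Psi_R(\lambda)$ is surjective by Lemma \ref{divisor}, hence bijective. So only the hyperplanes $\ell_{\alpha,k}=0$ can occur. Thus $Y$ contains no $\lambda$ with $M(\lambda)$ simple.
\end{proof}

\subsubsection{Proof of Theorem \ref{A} for typical $\lambda$}
If $t(\lambda)\neq0$, all assertions follow from Theorem \ref{G}. Let $t(\lambda)=0$. By Theorem \ref{main} and \eqref{fibre},
\[\Ann M=U\chi_\lambda+UT,\qquad F(M,M)=\overline U\oplus\overline U\sigma\neq\overline U.\]
By Corollary \ref{Tnot}, $\Ann M\neq U\chi_\lambda$. \qed

\section{Separation Theorem}\label{sep}

In this section we prove Theorem \ref{B}(i). The main step is to show that $N_V$ is free over $A$. Throughout the section $V\in\Fin$ is finite dimensional and $r=\dim V|_0$.

\subsection{Injectivity}

\begin{prop}\label{projall}
One has $\Ext^1_{\Fin}(V,\hU[Q^{-1}])=0$. The $\hA$-module $\hN_V$ is projective of rank $r$, and its fibre at the maximal ideal of a typical Verma module $M$ is $\Hom_\fg(V,\hU_M)$. The $A$-modules $N_V$ and $N'_V$ are projective of rank $r$.
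\end{prop}
\begin{proof}
Choose an exact sequence $P_2\to P_1\to P_0\to V\to0$ with each $P_i$ of the form $\Ind E$. By Proposition \ref{projind},
\[\hN_{P_0}\xrightarrow{\ d_0\ }\hN_{P_1}\xrightarrow{\ d_1\ }\hN_{P_2}\]
is a complex of finitely generated projective $\hA$-modules. The kernel of $d_0$ is $\hN_V$, and the middle cohomology is the $\Ext^1$ in question.

Let $\fm$ be a maximal ideal of $\hA$. By Lemma \ref{socle}, it annihilates a simple Verma module. By Theorem \ref{main} and Lemma \ref{expect}, the reduction of the complex modulo $\fm$ is dual to $P_2|_0\to P_1|_0\to P_0|_0$. So the reduction is exact in the middle, and the kernel of its first map has dimension $r$.

Localize at $\fm$ and split off a maximal invertible block of $d_0$. In the remaining complex $d_0$ vanishes modulo $\fm$. Hence $d_1$ is injective modulo $\fm$, so it is injective, and so $d_0=0$. This proves the first two sentences.

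Since $\hA$ is free of rank two over $A$, the modules $N_V$ and $N_V'$ are projective over $A$, and their ranks add up to $2r$. Multiplication by $y$ interchanges them and $y^2=p$. So
\begin{equation}\label{pinv}
N_V[p^{-1}]\cong N'_V[p^{-1}],
\end{equation}
and the two ranks are equal.
\end{proof}

\subsection{The twisted adjoint action}
Identify $U\sigma$ with $U$. The adjoint action on $U\sigma$ becomes the twisted action $\ad'$ of \cite{G3}. It agrees with $\ad$ on $\fg_0$, and
\begin{equation}\label{twist}
(\ad'x)u=2xu-(\ad x)u\qquad(x\in\fg_1).
\end{equation}
Let $U_j$ be the canonical filtration of $U$. Filter $N:=\Hom_\fg(V,U\sigma)$ by the subspaces $N_j$ of maps with values in $U_j$. Set $l=\dim\fg_1$, and note that $\Lambda^l\fg_1$ is a trivial $\fg_0$-module.

\begin{lem}\label{graded}
Taking symbols gives an isomorphism
\[\gr N\cong\Hom_{\fg_0}(V,\Lambda^l\fg_1\otimes S(\fg_0)).\]
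\end{lem}
\begin{proof}
Let $\theta\in N_j$ and $x\in\fg_1$. By \eqref{twist}, $2x\theta(v)=\theta(xv)+(\ad x)\theta(v)$ lies in $U_j$. So the symbol of $\theta(v)$ in $S^j(\fg)$ is killed by multiplication by $\fg_1$. This gives an injection
\[N_j/N_{j-1}\hookrightarrow\Hom_{\fg_0}(V,\Lambda^l\fg_1\otimes S^{j-l}(\fg_0)).\]

Conversely, let $L=U(\fg_0)\cap U_j$. For $u\in L$ and distinct elements $x_1,\dots,x_k$ of a basis of $\fg_1$, the symbol of $(\ad'x_1)\cdots(\ad'x_k)u$ is $2^kx_1\cdots x_k\gr u$. Hence the $\ad'$-module generated by $L$ is isomorphic to $\Ind L$ and lies in $U_{j+l}$ (this observation is from \cite{G3}). Since $\Ind L\cong\Coind L$,
\[\dim N_{j+l}\ge\dim\Hom_{\fg_0}(V,L)=\sum_{i\le j}\dim\Hom_{\fg_0}(V,S^i(\fg_0)).\]
So all the above injections are bijective.
\end{proof}

\begin{prop}\label{free}
The $A$-modules $N'_V$ and $N_V$ are free of rank $r$.
\end{prop}
\begin{proof}
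Grade $S(\fh)$ by degree in $\lambda+\rho$. Then $S(\fh)^{W.}$ is a graded subalgebra, which Chevalley's theorem identifies with $S(\fg_0)^{\fg_0}$. The element $\tau$ is homogeneous, so $A$ is graded as well. Let
\[Z'=\C+\tau S(\fh)^{W.}\subset Z.\]
This is a graded algebra with $Z'[\tau^{-1}]=A$.

A homogeneous $z\in Z'$ of degree $i$ maps $N_j$ into $N_{j+i}$. Its symbol acts on $\Lambda^l\fg_1\otimes S(\fg_0)$ through $S(\fg)/(\fg_1)=S(\fg_0)$. By \ref{centre}, this action is multiplication by the element of $S(\fg_0)^{\fg_0}$ corresponding to $z$. By Kostant's theorem, $\Hom_{\fg_0}(V,S(\fg_0))$ is free of rank $r$ over $S(\fg_0)^{\fg_0}$. So Lemma \ref{graded} shows that $(\gr N)[\tau^{-1}]$ is free of rank $r$ over $A$.

Make the Rees module $\bigoplus_jN_j\hbar^j\subset N[\hbar]$ a $Z'[\hbar]$-module by letting a homogeneous $z$ of degree $i$ act as $z\hbar^i$. Let $\cN$ be its localization at $\tau$. It is an $A[\hbar]$-module without $\hbar$-torsion, and
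\[\cN/\hbar\cN=(\gr N)[\tau^{-1}],\qquad \cN/(\hbar-1)\cN=N'_V .\]
Moreover $\cN[\hbar^{-1}]$ is $N'_V[\hbar^{\pm1}]$, twisted by the automorphism $a\mapsto a\hbar^{\deg a}$ of $A[\hbar^{\pm1}]$. By Proposition \ref{projall} it is finitely generated and projective of rank $r$. Lemma \ref{deform} now shows that $N'_V$ is free.

If $D^+$ is empty, then $p=1$ and $N_V\cong N'_V$. Otherwise, by Lemma \ref{ringA}, $A$ is a polynomial ring in one variable over a subring, and $p$ is monic in that variable. By \eqref{pinv}, the projective module $N_V$ becomes free after inverting $p$. By Quillen's theorem (see \ref{quoted}), it is free.
\end{proof}

\subsection{Proof of Theorem \ref{B}(i)}
For each $V\in\Irr$ choose an $A$-basis $\theta_1^V,\dots,\theta_r^V$ of $N_V$, where $r=\dim V|_0$. By the vanishing of $\Ext^1$ in Proposition \ref{projall}, each $\theta_i^V$ extends to a homomorphism $\Inj(V)\to U[Q^{-1}]$. After multiplying it by a power of $Q$, we may assume that its image lies in $U$. Together these maps give an $A$-linear homomorphism of $\fg$-modules
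\[\phi:\Big(\bigoplus_{V\in\Irr}\Inj(V)^{\oplus\dim V|_0}\Big)\otimes A\longrightarrow U[Q^{-1}].\]
By the choice of the bases, $\phi$ is bijective on socles. Hence it is injective. Its source is injective in $\Fin$, so its image has a complement. This complement has zero socle, so it is zero. Take for $H$ the sum of the images of the extended maps $\theta^V_i$. \qed

\section{Atypical weights}\label{atyp}

In this section we complete the proofs of Theorems \ref{A} and \ref{B}. Fix an isotropic root $\beta$ and a weight $\lambda$ with $\ell_\beta(\lambda)=0$. Set $\chi=\chi_\lambda$.

\subsection{Annihilators and flatness}

\begin{lem}\label{inf}
The image of $Z_0$ in $U/(U\chi+U\cA)$ is infinite dimensional.
\end{lem}
\begin{proof}
By \ref{centre}, both $\chi$ and $\cA$ annihilate $M(\lambda+c\beta)$ for every $c\in\C$. On the highest weight vectors of these modules $Z_0$ acts by infinitely many different characters.
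\end{proof}

\subsubsection{Proof of Theorem \ref{A}(i),(ii) for atypical $\lambda$}
The intersection of $\Ann M(\lambda)$ with the ghost centre is $\chi+\cA$. But $Z_0$ acts on $M(\lambda)$ through a finite dimensional quotient. So $\Ann M(\lambda)\ne U\chi+U\cA$ by Lemma \ref{inf}, and a fortiori $\Ann M(\lambda)\neq U\chi$. \qed

\subsubsection{Proof of Theorem \ref{B}(ii)}
The $Z$-module $X=U^{\fg_0}$ is a direct summand of $U$. It has finite rank by \ref{fin}, while $X/\chi X$ is infinite dimensional by Lemma \ref{inf}. In a flat module over a local ring, elements that are independent modulo the maximal ideal are independent \cite[Theorem 7.10]{Ma}. So $U$ is not flat over $Z$ at $\chi$. Hence, if $U[z^{-1}]$ is flat over $Z[z^{-1}]$, then $z\in\chi_\lambda$ for all atypical $\lambda$.

Conversely, such a $z$ has the form $\tau f$ with $f\in S(\fh)^{W.}$. Then $z^2=\tau\cdot\tau f^2\in QZ$. So $Z[z^{-1}]$ is a localization of $A$, and part (i) applies. \qed

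\subsection{Locally finite endomorphisms}
It remains to prove Theorem \ref{A}(iii) for atypical $\lambda$.

\begin{prop}
The map $\hU\to F(M(\lambda),M(\lambda))$ is not surjective.
\end{prop}
\begin{proof}
For $V=\Ind E$ set
\[f_V(\mu)=\dim\Hom_\fg(V,F(M(\mu),M(\mu))),\]
and let $i_V(\mu)$ be the dimension of the image of $\Hom_\fg(V,\hU)$ in this space. Identify all $M(\mu)$ with $U(\fn^-)$, so that the action depends polynomially on $\mu$. Then $i_V$ is lower semicontinuous. The function $f_V$ is upper semicontinuous, since it is the dimension of the space of $\fn^+$-invariants of weight $\mu$ in $V^*\otimes M(\mu)$. By Lemma \ref{expect}, $f_V=\dim V|_0$ on a dense set. So $f_V\ge\dim V|_0$ everywhere.

Suppose that the map is surjective. Then $i_V(\lambda)\ge\dim V|_0$ for all $E$. The same inequalities then hold at a very general point $\mu$ of the hyperplane $\ell_\beta=0$. No even root is proportional to $\beta$, so \eqref{nonint} holds for $\mu$. Thus $M(\mu)$ is the direct sum of the simple $\fg_0$-modules $M_0(\mu-|\gamma|)$. By Lemma \ref{expect} for $\fg_0$,
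\[f_V(\mu)=\sum_{\gamma,\gamma'}\dim E|_{|\gamma|-|\gamma'|}=\dim V|_0 .\]
Hence $\hU$ maps onto $F:=F(M(\mu),M(\mu))$.

The algebra $F$ contains the projections onto the simple summands. By the same lemma with $E=\Lambda\fg_1$, it also contains non-zero maps between any two of them. So $M(\mu)$ is simple over $F$, and hence over $\hU$. This is impossible, since $\mu$ is atypical.
\end{proof}

\section{PRV determinants}\label{prv}

In this section we describe $U/\Ann M$ as an $\ad\fg$-module in the case not covered by \cite{G1}. We then use this to factor the PRV determinants.

\subsection{}
Suppose that $D^+\neq\emptyset$. For finite dimensional $V\in\Fin$ set
\[n(V)=\sum_{k\ge0}(-1)^k\dim V|_{k\delta}.\]
This number does not depend on the choice of $\delta\in D^+$.

\begin{prop}\label{half}
If a Verma module $M$ is typical but not strongly typical, then
\[U/\Ann M\cong\bigoplus_{V\in\Irr}\Inj(V)^{\oplus n(V)} .\]
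\end{prop}
\begin{proof}
Write $\overline U=U/\Ann M$. By Lemma \ref{socle}, Theorem \ref{main} and Lemma \ref{expect}, the functor $\Hom_\fg(-,\hU_M)$ is exact on finite dimensional modules. So $\hU_M=\overline U\oplus\overline U\sigma$ is injective in $\Fin$. It remains to show that $\dim\Hom_\fg(V,\overline U)=n(V)$.

By Proposition \ref{projall},
\[\hN_V/y\hN_V=N_V/yN'_V\ \oplus\ N'_V/yN_V\]
is projective over $A/pA$, and $\Hom_\fg(V,\overline U)$ is a fibre of the first summand. The ring $A/pA$ is a domain by Lemma \ref{ringA}. So the dimension in question does not depend on $M$. By \ref{centre} it does not depend on the Borel subalgebra either. We may therefore assume that $\delta$ is a simple root and that $M=M(\lambda)$ is simple, with $\ell_\delta(\lambda)=0$.

Let $\fs\cong\osp(1|2)$ be generated by the root spaces of $\pm\delta$. The $\fs$-module $V^\delta=\bigoplus_jV|_{j\delta}$ is a direct sum of simple modules $L_k$ with weights $k\delta,(k-1)\delta,\dots,-k\delta$, each of multiplicity one. Exactly $n(V)$ summands have $k$ even, and $\dim V|_0-n(V)$ have $k$ odd.

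Since $\ell_\delta(\lambda)=0$, the $\fs$-module $U(\fs)v_\lambda$ is the oscillator module. Thus $U(\fs)$ acts on it through the first Weyl algebra $\mathbb W$, the odd root vectors acting as its generators. Let $\mathbb W^j\subset\mathbb W$ be the space of symmetrized polynomials of degree $j$, with $\mathbb W^{-1}=0$. Commutators with the generators map $\mathbb W^j$ to $\mathbb W^{j-1}$, and anticommutators map it to $\mathbb W^{j+1}$. Hence $\mathbb W$ is the sum of the modules $\mathbb W^k\oplus\mathbb W^{k-1}\cong L_k$, over even $k$ for the adjoint action and over odd $k$ for the twisted action.

As $\delta$ is simple, the PBW theorem shows that elements of $U$ with weights in $\Z\delta$ preserve $U(\fs)v_\lambda$ and act on it through $\mathbb W$. So a homomorphism $V\to\overline U$ induces an $\fs$-map $V^\delta\to\mathbb W$. Its functional in $(V|_0)^*$ from Lemma \ref{expect} therefore vanishes on the summands with $k$ odd. This gives $\dim\Hom_\fg(V,\overline U)\le n(V)$. In the same way $\dim\Hom_\fg(V,\overline U\sigma)\le\dim V|_0-n(V)$. The two dimensions add up to $\dim V|_0$, so equality holds.
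\end{proof}

\subsection{}
Let $\fg$ again be arbitrary, and let $H$ be as in Theorem \ref{B}(i). For $V\in\Irr$ choose bases $\{\theta_j\}$ of $\Hom_\fg(V,H)$ and $\{v_i\}$ of $V|_0$. The \emph{PRV determinant} is the determinant of the square matrix $C=\big(\cP(\theta_j(v_i))\big)$.

\begin{thm}
Up to a non-zero scalar and a product of factors $\ell_\beta$ with $\beta$ isotropic,
\[\det C=\prod_{(\alpha,k)\in\Sigma}\ell_{\alpha,k}^{\ \dim V|_{k\alpha}}\ \prod_{\delta\in D^+}\ell_\delta^{\ \dim V|_0-n(V)} .\]
\end{thm}
\begin{proof}
If $M=M(\lambda)$ is strongly typical, then $H\cong U/U\chi_\lambda\cong F(M,M)$. If moreover $M$ is simple, Lemma \ref{expect} gives $\det C(\lambda)\ne0$. So every irreducible factor of $\det C$ is some $\ell_{\alpha,k}$ or some $\ell_\beta$ with $\beta$ odd.

Let $\lambda$ be a very general point of $\ell_{\alpha,k}=0$ or of $\ell_\delta=0$, and set $M=M(\lambda)$. Let $O$ be the local ring at $\lambda$ of a transversal line, with uniformizer $x$. Let $L\subset O\otimes(V|_0)^*$ be the $O$-span of the $\Psi(\theta_j)$. In each case we show that $L\supset xO\otimes(V|_0)^*$. The order of vanishing of $\det C$ then equals the corank of $C(\lambda)$.

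\emph{The hyperplane $\ell_{\alpha,k}=0$.} By \eqref{jan}, $M^2=0$ and $M^1$ is the simple Verma module of highest weight $\lambda-k\alpha$. So the Shapovalov form embeds the deformed Verma module $M_O$ in its dual $M_O^\vee$, with $xM_O^\vee\subset M_O$. Consider
\[L'=\Hom_{\fg,O}(V\otimes M_O,M_O)\ \subset\ \Hom_{\fg,O}(V\otimes M_O,M_O^\vee)=O\otimes(V|_0)^*.\]
This lattice contains both $xO\otimes(V|_0)^*$ and $L$. The $\theta_j$ are independent in $\Hom_\fg(V\otimes M,M)$, hence in $L'/xL'$. So $L=L'$. The kernel of $C(\lambda)$ is $\Hom_\fg(V,F(M,M^1))$. By Lemma \ref{expect} it has dimension $\dim V|_{-k\alpha}=\dim V|_{k\alpha}$.

\emph{The hyperplane $\ell_\delta=0$.} Here $M$ is simple. By Proposition \ref{projall}, Theorem \ref{main} and Nakayama's lemma, $\Psi(\hN_V)$ spans $O\otimes(V|_0)^*$. Now $\Psi(N_V)$ spans $L$, $yN'_V\subset N_V$, and $\cP(y)$ is a uniformizer of $O$. Hence $L\supset xO\otimes(V|_0)^*$. The rank of $C(\lambda)$ is $\dim\Hom_\fg(V,U/\Ann M)$, which is $n(V)$ by Proposition \ref{half}.
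\end{proof}

\section{Appendix}\label{app}

Here we prove the three lemmas of commutative algebra used above. They are independent of Sections \ref{proj}--\ref{prv}.

\subsection{}\label{quoted}
We quote two theorems on projective modules.

\emph{Lindel} \cite{Li}. If $B$ is a regular finitely generated algebra over a field, then every finitely generated projective $B[\hbar]$-module is extended from $B$.

\emph{Quillen} \cite[Theorem 3]{Q}. If $B$ is a commutative ring, then a finitely generated projective $B[c]$-module which becomes free after inverting a monic polynomial is free.

\begin{lem}\label{ringA}
The ring $\hA$ is regular and its maximal ideals have height $d$. If $D^+\ne\emptyset$, then $A/pA$ is a domain, and $A=B[c]$ is a polynomial ring over a subring $B$, with $p$ monic in $c$.
\end{lem}
\begin{proof}
If $D^+=\emptyset$, then $p=1$ and $\hA=A\times A$. In the other cases we use the usual notation $\epsilon_i,\delta_j$ for roots, and set $a_i=\ell_{\epsilon_i}^2$, $b_j=\ell_{\delta_j}^2$.

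For $\osp(2m+1|2n)$, the algebra $S(\fh)^{W.}$ consists of the polynomials that are symmetric in $a_1,\dots,a_m$ and in $b_1,\dots,b_n$. One has
\[\tau=\pm\prod_{i,j}(b_j-a_i),\qquad p=\prod_jb_j .\]
Let $c=\frac1n\sum b_j$. Let $B$ be generated by $\tau^{-1}$ and the symmetric polynomials in the $a_i-c$ and in the $b_j-c$. Then $A=B[c]$, and $p=\prod_j\big(c+(b_j-c)\big)$ is monic in $c$.

For $G(3)$ one has $\epsilon_1+\epsilon_2+\epsilon_3=0$. So the elementary symmetric functions of $a_1,a_2,a_3$ satisfy $e_2=e_1^2/4$, and $S(\fh)^{W.}=\C[b_1,e_1,e_3]$. Here
\[p=b_1,\qquad \pm\tau=b_1^3-e_1b_1^2+e_2b_1-e_3 .\]
Thus $A=\C[e_1,\tau^{\pm1}][b_1]$.

In both cases $p$ belongs to a system of free generators of $S(\fh)^{W.}$ and does not divide $\tau$. Hence $A/pA$ and $\hA$ are obtained by inverting $\tau$ in polynomial rings in $d-1$ and $d$ variables respectively.
\end{proof}

\begin{lem}\label{depth}
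Let $Z_0$ be a polynomial algebra in $d$ variables, and let $X$ be a free $Z_0$-module of finite rank. Let a commutative $\C$-algebra $K$ act on $X$ by $Z_0$-linear maps, and let $Q\in K$. Suppose that $K[Q^{-1}]$ is regular, with all maximal ideals of height $d$, and that $X[Q^{-1}]$ is finitely generated over it. Then $X[Q^{-1}]$ is projective over $K[Q^{-1}]$.
\end{lem}
\begin{proof}
We may assume that $X\neq0$. Let $G\subset\End_{Z_0}X$ be the commutative algebra generated by $Z_0$ and $K$. It is finite over $Z_0$, hence finitely generated over $\C$. A maximal ideal $\fn$ of $G$ lies over a maximal ideal of $Z_0$, whose $d$ generators form a regular sequence on $X_\fn$. So $X$ has depth at least $d$ at every maximal ideal of $G$. The same is then true for $X[Q^{-1}]$ over $G[Q^{-1}]$.

The ring $G[Q^{-1}]$ embeds in $\End_{K[Q^{-1}]}X[Q^{-1}]$, so it is finite over $K[Q^{-1}]$. For a finite homomorphism of Noetherian rings, the depth of a finitely generated module at a maximal ideal $\fm$ of the base is the minimum of its depths at the maximal ideals over $\fm$. So $X[Q^{-1}]$ has depth at least $d$ at every maximal ideal of $K[Q^{-1}]$. By the Auslander--Buchsbaum formula it is projective.
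\end{proof}

\begin{lem}\label{deform}
Let $\cN$ be an $A[\hbar]$-module without $\hbar$-torsion. Suppose that $\cN/\hbar\cN$ is free of rank $r$ over $A$, and that $\cN[\hbar^{-1}]$ is finitely generated and projective of rank $r$ over $A[\hbar^{\pm1}]$. Then $\cN/(\hbar-1)\cN$ is free over $A$.
\end{lem}
\begin{proof}
Lift a basis of $\cN/\hbar\cN$ to elements $\theta_1,\dots,\theta_r$ of $\cN$, and let $\cN_1$ be their $A[\hbar]$-span. If $\sum a_i\theta_i\in\hbar\cN$, then $\hbar$ divides every $a_i$. It follows that the $\theta_i$ are independent and that $\cN\cap\cN_1[\hbar^{-1}]=\cN_1$.

The module $\cN[\hbar^{-1}]$ is finitely generated and has the same rank as $\cN_1[\hbar^{-1}]$. So some non-zero $f\in A[\hbar]$ maps the first into the second, and then $f\cN\subset\cN_1$. As $\cN$ is torsion-free, it embeds in $\cN_1$ and is finitely generated.

At a maximal ideal containing $\hbar$, Nakayama's lemma shows that $\cN$ coincides locally with the free module $\cN_1$. At the other maximal ideals it is locally free by assumption. So $\cN$ is projective. By Lindel's theorem it is extended from $A$. Hence $\cN/(\hbar-1)\cN\cong\cN/\hbar\cN$, which is free.
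\end{proof}

\end{document}
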